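\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rdet}{\rho_{\mathrm{det}}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\vdiv}{\nabla\cdot}
\newcommand{\norm}[1]{\lVert#1\rVert}
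\newcommand{\abs}[1]{\lvert#1\rvert}

\title{Small-Noise Results for Additive Keller--Segel--Dean--Kawasaki Dynamics: A Proof Without Singular Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Martini and Mayorcas proved a law of large numbers, a central limit theorem and a large deviation principle for an additive-noise approximation to Keller--Segel--Dean--Kawasaki dynamics on the two-dimensional torus. The noise intensity $\eps$ and the correlation length $\delta$ vanish jointly, under a logarithmic relative scaling. Their proof uses paracontrolled calculus, a noise enhancement with four components and large deviations for Wiener chaoses. We give a short proof of the same theorems, with the same scalings and in the same spaces of possibly exploding paths. It rests on two facts: the Coulomb non-linearity is continuous on $W^{-1,8}$, and in that space the stochastic convolution has size at most of order $\log(\delta^{-1})^{1/2}$. The solution is therefore a continuous function of a single small Gaussian random variable. The same argument recovers their results in Sobolev spaces.
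\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the small-noise limit of the stochastic PDE
\begin{equation}\label{eq:spde}
\begin{cases}
(\partial_t-\Delta)\rho=-\chi\vdiv(\rho\nabla\Phi_\rho)-\eps^{1/2}\vdiv(\sqrt{\rdet}\,\xi^\delta)&\text{in }(0,T]\times\T^2,\\
-\Delta\Phi_\rho=\rho-\bar\rho&\text{in }(0,T]\times\T^2,\\
\rho(0)=\rho_0&\text{on }\T^2.
\end{cases}
\end{equation}
Here $\T^2=\R^2/\Z^2$, $\chi\in\R$ and $\bar\rho$ is the spatial mean of $\rho$. The noise $\xi^\delta=\psi_\delta*\xi$ is an $\R^2$-valued space-time white noise mollified in space at scale $\delta$. The function $\rdet$ solves the deterministic Keller--Segel equation, that is, \eqref{eq:spde} with $\eps=0$.

With $\sqrt\rho\,\xi$ in place of $\sqrt{\rdet}\,\xi^\delta$ and $\eps=2/N$, this is the formal equation for the density of $N$ diffusing particles with Coulomb interaction \cite{Dea96,Kaw94}. Such equations are very rigid: for smooth interactions they have no solutions other than the empirical measures themselves \cite{KLvR20}. One therefore regularises them. For Coulomb interactions with correlated multiplicative noise, large deviations were recently studied in \cite{JSW26} and \cite{Ji26}, the latter under the scaling $\eps\delta^{-4}\to0$.

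The additive model \eqref{eq:spde} is due to Martini and Mayorcas. They built a paracontrolled solution theory for it in \cite{MM25} and used this theory in \cite{MM24} to prove small-noise limit theorems under much weaker, logarithmic scalings. We show that these limit theorems follow from a classical fixed-point argument and first-order Gaussian estimates.

\subsection{Main Results}
The setting is that of \cite{MM24}. Let $\rho_0\in\cH^2(\T^2)$ be positive with $\bar\rho_0=1$. Let $\rdet$ be the weak solution started from $\rho_0$, let $T^*$ be its maximal time of existence and fix $T<T^*$, so that $\rdet\in C_TL^2\cap L^2_T\cH^1$. Fix $\alpha\in(-9/4,-2)$ and a function $\delta=\delta(\eps)>0$ with $\delta(\eps)\to0$ as $\eps\to0$. We write $\rho^\eps$ for the solution to \eqref{eq:spde}. It may blow up, so it is viewed in the space $(\cC^{\alpha+1})^\sol_T$ of paths with a cemetery state (Subsection~\ref{sec:notation}).

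The following four theorems are \cite[Thms.~4.4, 4.6, 4.8 \& 4.12]{MM24}.

\begin{theorem}[LLN]\label{thm:LLN}
If $\eps\log(\delta^{-1})\to0$, then $\rho^\eps\to\rdet$ in probability in $(\cC^{\alpha+1})^\sol_T$.
\end{theorem}

\begin{theorem}[CLT]\label{thm:CLT}
If $\eps^{1/2}\log(\delta^{-1})\to0$, then $\eps^{-1/2}(\rho^\eps-\rdet)\to v$ in probability in $(\cC^{\alpha+1})^\sol_T$, where $v$ is the unique mild solution in $C_T\cC^{\alpha+1}$ to
\begin{equation}\label{eq:OU}
(\partial_t-\Delta)v=-\chi\vdiv(v\nabla\Phi_{\rdet}+\rdet\nabla\Phi_v)-\vdiv(\sqrt{\rdet}\,\xi),\qquad v(0)=0.
\end{equation}
\end{theorem}

\begin{theorem}[LDP]\label{thm:LDP}
If $\eps\log(\delta^{-1})\to0$, then $(\rho^\eps)_{\eps>0}$ satisfies a large deviation principle in $(\cC^{\alpha+1})^\sol_T$ with speed $\eps$ and good rate function
\[
\mathscr I(\rho)=\inf\bigl\{\tfrac12\norm h^2_{L^2([0,T]\times\T^2;\R^2)}:\rho=\rho^h\bigr\}.
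\]
Here $\rho^h\in(\cC^{\alpha+1})^\sol_T$ is the solution to
\[
(\partial_t-\Delta)\rho=-\chi\vdiv(\rho\nabla\Phi_\rho)-\vdiv(\sqrt{\rdet}\,h),\qquad\rho(0)=\rho_0.
\]
\end{theorem}

\begin{theorem}[Blow-ups]\label{thm:blowup}
If $\eps\log(\delta^{-1})\to0$, then
\[
\limsup_{\eps\to0}\eps\log\Prob\bigl(\rho^\eps\text{ blows up in $\cC^{\alpha+1}$ at or before time }T\bigr)<0.
\]
\end{theorem}

\begin{proof}[Sketch of Proof]
The term $\vdiv(\rho\nabla\Phi_\rho)$ consists of derivatives of pointwise products of the components of $\nabla\Phi_\rho$ (Lemma~\ref{lem:stress}). We can therefore solve the equation by a contraction in
\[
X_T=C_T\cC^{\alpha+1}\cap L^8_TW^{-1,8}.
\]
This gives $\rho^\eps=\cS(-\eps^{1/2}Z^\delta)$, where $Z^\delta$ is the stochastic convolution and $\cS$ is a deterministic continuous map on $X_T$ (Proposition~\ref{prop:S}). A variance computation gives $\E\norm{Z^\delta}^2_{X_T}\lesssim\log(\delta^{-1})$ (Lemma~\ref{lem:moments}). The theorems then follow from continuity, linearisation, the contraction principle and Gaussian concentration, respectively. The details are in Section~\ref{sec:rough}.
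\end{proof}

The remaining main results of \cite{MM24} assume a polynomial scaling and hold in Sobolev spaces. The next theorem contains \cite[Thms.~3.3, 3.5 \& 3.6]{MM24}. Its last claim improves the third of these, where the factor in front of the logarithm is $\eps(1+\delta^{-2})^2$.

\begin{theorem}[Regular setting]\label{thm:regular}
Let $\rho_0$ be merely continuous, positive and of unit mass. Let $\gamma\in(-1/2,0]$ and assume $\eps^{1/2}\delta^{-\gamma-2}\to0$. Then $\rho^\eps\to\rdet$ in probability in $(\cH^\gamma)^\sol_T$. If $\gamma<0$, the large deviation principle of Theorem~\ref{thm:LDP} holds in $(\cH^\gamma)^\sol_T$, with $\rho^h$ taken in that space. If $\gamma=0$, then for every $\lambda>0$,
\[
\limsup_{\eps\to0}\eps\log\Prob\bigl(\rho^\eps\text{ blows up in $L^2$ by time $T$, or }\norm{\min\{\rho^\eps,0\}}_{C_TL^2}\geq\lambda\bigr)<0.
\]
\end{theorem}

\subsection{Discussion of Relative Scalings and Earlier Work}
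The only earlier proof of Theorems~\ref{thm:LLN}--\ref{thm:blowup} that we know is the one in \cite{MM24}. There $\rho\nabla\Phi_\rho$ is treated as a product of distributions of regularities just below $-1$ and $0$. This calls for the paracontrolled calculus of \cite{GIP15}, for the bounds of \cite{MM25} on stochastic objects up to the third Wiener chaos, and for an extension of the large deviation theory of \cite{HW15}.

Our observation is that the scalings assumed in \cite{MM24} make all of this unnecessary. The condition $\eps\log(\delta^{-1})\to0$ makes $\eps^{1/2}Z^\delta$ small in a space on which the non-linearity is already continuous. The condition $\eps^{1/2}\log(\delta^{-1})\to0$ makes the quadratic error $\eps^{1/2}\norm{Z^\delta}^2_{X_T}$ in the central limit theorem vanish. The exponent $8$ is chosen to fit the range $\alpha\in(-9/4,-2)$.

The separate ingredients are known. Lemma~\ref{lem:stress} is the classical Maxwell stress identity. This divergence structure has been used to solve deterministic drift-diffusion equations in spaces of negative regularity, see \cite{IO16,Zha15}, and \cite{MM25} exploits the symmetry of the Green's function inside its stochastic estimates. Fixed points in space-time Lebesgue spaces go back to \cite{FJR72}. The closest work in spirit is that of Cerrai and Debussche \cite{CD19} on the Navier--Stokes equation with vanishing noise correlation. They control the stochastic convolution in space-time $L^4$ and combine energy estimates with the weak-convergence method. Martini and Mayorcas remark that a proof of their LDP along those lines may exist; our proof needs neither non-linear energy estimates nor that method. Finally, Proposition~\ref{prop:gauss} is Ledoux's isoperimetric proof of the Gaussian LDP \cite[Sec.~4]{Led96}, run with a varying covariance; see \cite{Bal20} for general results of this kind.

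Our proofs use no result of \cite{MM24,MM25}. They do not reach the limit $\delta\to0$ at fixed $\eps$, which is the subject of \cite{MM25}. Nor do they give the related side result \cite[Prop.~4.9]{MM24}, which drops the relative scaling when $\rho_0\equiv1$.

\paragraph{Structure of the Paper:}
Section~\ref{sec:det} constructs the solution map and Section~\ref{sec:she} treats the stochastic convolution. Section~\ref{sec:rough} proves Theorems~\ref{thm:LLN}--\ref{thm:blowup}. Section~\ref{sec:regular} proves Theorem~\ref{thm:regular} and checks that our solutions are the usual mild ones. Appendix~\ref{app} states the textbook facts \ref{A:emb}--\ref{A:contr} that we use.

\subsection{Notations and Conventions}\label{sec:notation}
All function spaces are over $\T^2$. We write $W^{s,p}$ for the Bessel potential spaces, $\cH^s=W^{s,2}$, and $\cC^s$ for the closure of the smooth functions in the Besov space $B^s_{\infty,\infty}$. The Littlewood--Paley blocks are $\Delta_j$, $j\geq-1$, with symbols $\varrho_j$. We abbreviate $C_SE=C([0,S];E)$ and $L^p_SE=L^p(0,S;E)$. The heat semigroup is $P_t$, its kernel is $p_t$, and $\cI[f](t)=\int_0^tP_{t-r}f(r)\dd r$. Implicit constants may depend on $T,\chi,\alpha,\gamma,\rho_0$ and the mollifier, but not on $\eps$, $\delta$ or $S\leq T$.

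The mollifier is $\psi_\delta(x)=\sum_{\omega\in\Z^2}\varphi(\delta\omega)e^{2\pi i\omega\cdot x}$, where $\varphi$ is real, smooth, even, supported in the unit ball and satisfies $\varphi(0)=1$. We assume $\delta\leq1/2$. Set $\Psi_\delta g=\psi_\delta*g$ and $\Psi_0=\mathrm{id}$. On $L^2$ these operators are self-adjoint and uniformly bounded, and $\Psi_\delta\to\mathrm{id}$ strongly. Moreover
\begin{equation}\label{eq:moll}
\norm{\Psi_\delta g}_{L^2}\leq\norm{\psi_\delta}_{L^2}\norm g_{L^1}\lesssim\delta^{-1}\norm g_{L^1}.
\end{equation}

For a Banach space $F$, adjoin a point $\dagger$ whose basic neighbourhoods are $\{\norm f_F>R\}\cup\{\dagger\}$. The space $F^\sol_T$ consists of the continuous paths $[0,T]\to F\cup\{\dagger\}$ that stay at $\dagger$ once they reach it. A path $f$ is \emph{alive} at time $S$ if $f(S)\neq\dagger$; otherwise it has blown up by time $S$. The space $F^\sol_T$ is metrisable \cite[Sec.~1.5.1]{CCHS22}. In it, $f_n\to f$ means that, for every $L>0$, $f_n-f\to0$ uniformly up to the minimum of $T$, $L$ and the first time at which $\norm{f_n}_F$ or $\norm f_F$ exceeds $L$. We only need the following immediate consequence, for paths alive at time $0$:
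\begin{equation}\label{eq:conv}
\text{if $f_n\to f$ in $C_SF$ for every $S$ at which $f$ is alive, then $f_n\to f$ in $F^\sol_T$.}
\end{equation}

Until Section~\ref{sec:regular} we put $\kappa=-2-\alpha\in(0,1/4)$ and
\[
F=\cC^{\alpha+1}=\cC^{-1-\kappa},\qquad X_S=C_SF\cap L^8_SW^{-1,8},
\]
where $X_S$ carries the sum of the two norms. By \ref{A:emb} we have $\cH^{-\kappa}\hookrightarrow F\cap W^{-1,8}$, and so
\begin{equation}\label{eq:emb}
C_SL^2\hookrightarrow C_S\cH^{-\kappa}\hookrightarrow X_S.
\end{equation}

\section{Analysis of the Deterministic Equation}\label{sec:det}

\subsection{The Non-Linearity in Stress Form}
For smooth $f$ and $g$ define the symmetric bilinear map $N(f,g)=\frac12\vdiv(f\nabla\Phi_g+g\nabla\Phi_f)$.

\begin{lemma}\label{lem:stress}
With $a=\nabla\Phi_f$ and $b=\nabla\Phi_g$,
\begin{equation}\label{eq:stress}
N(f,g)=\tfrac12\vdiv(\bar fb+\bar ga)-\sum_{i,j}\partial_i\partial_j(a_ib_j)+\tfrac12\Delta(a\cdot b).
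\end{equation}
Consequently, for $2<p<\infty$, the map $N$ extends continuously to $W^{-1,p}\times W^{-1,p}$ and
\begin{equation}\label{eq:N}
\norm{N(f,g)}_{W^{-2,p/2}}\lesssim\norm f_{W^{-1,p}}\norm g_{W^{-1,p}}.
\end{equation}
\end{lemma}
\begin{proof}
Since $a$ and $b$ are gradients, $\partial_ja_i=\partial_ia_j$ and $\partial_jb_i=\partial_ib_j$. Hence
\[
\sum_j\partial_j(a_ib_j+b_ia_j)-\partial_i(a\cdot b)=a_i\vdiv b+b_i\vdiv a=a_i(\bar g-g)+b_i(\bar f-f).
\]
Taking the divergence gives \eqref{eq:stress}. The bound \eqref{eq:N} follows from H\"older's inequality and $\abs{\bar f}+\norm{\nabla\Phi_f}_{L^p}\lesssim\norm f_{W^{-1,p}}$.
\end{proof}

By density, $N(f,f)=\vdiv(f\nabla\Phi_f)$ for all $f\in L^2$. For paths $f$ and $g$ set $B(f,g)=-\chi\,\cI[N(f,g)]$.

\begin{lemma}\label{lem:est}
There is a $\theta>0$ such that, for all $S\in(0,T]$,
\begin{equation}\label{eq:est}
\norm{Pu}_{X_S}\lesssim\norm u_F,\qquad\norm{B(f,g)}_{X_S}\lesssim S^\theta\norm f_{X_S}\norm g_{X_S}.
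\end{equation}
\end{lemma}
\begin{proof}
The semigroup is strongly continuous on $F$. By \ref{A:heat}, $\norm{P_tu}_{W^{-1,8}}\lesssim t^{-\kappa/2}\norm u_F$, and $t^{-\kappa/2}\in L^8(0,T)$ because $\kappa<1/4$. This is the first bound.

By \eqref{eq:N}, $\norm{N(f,g)}_{L^4_SW^{-2,4}}\lesssim\norm f_{X_S}\norm g_{X_S}$. By \ref{A:heat},
\[
\norm{P_t}_{W^{-2,4}\to W^{-1,8}}\lesssim t^{-5/8},\qquad\norm{P_t}_{W^{-2,4}\to F}\lesssim t^{-3/4+\kappa/2}.
\]
Thus $\cI$ maps $L^4_SW^{-2,4}$ to $L^8_SW^{-1,8}$ with norm $\lesssim S^{1/4}$, and to $C_SF$ with norm $\lesssim S^{\kappa/2}$. Take $\theta=\kappa/2$.
\end{proof}

\subsection{The Solution Map}
Given $z\in X_T$, consider the equation
\begin{equation}\label{eq:mild}
\rho=P\rho_0+B(\rho,\rho)+z.
\end{equation}
A \emph{solution} is a path $\rho\in F^\sol_T$, alive at time $0$, which belongs to $X_S$ and satisfies \eqref{eq:mild} on $[0,S]$ whenever it is alive at time $S$.

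\begin{proposition}\label{prop:S}
For each $z\in X_T$, equation \eqref{eq:mild} has a unique solution $\cS(z)$. If $\cS(z)$ is alive at time $S$, there are $r,C>0$ such that, whenever $\norm{z'-z}_{X_T}\leq r$, the path $\cS(z')$ is alive at time $S$ and
\begin{equation}\label{eq:lip}
\norm{\cS(z')-\cS(z)}_{X_S}\leq C\norm{z'-z}_{X_T}.
\end{equation}
In particular, $\cS\colon X_T\to F^\sol_T$ is continuous.
\end{proposition}
\begin{proof}
Restarted at time $s$, the equation for $w=\rho(s+\cdot)$ reads
\begin{equation}\label{eq:restart}
w=P\bigl(\rho(s)-z(s)\bigr)+z(s+\cdot)+B(w,w).
\end{equation}
By \eqref{eq:est}, the right-hand side is a contraction on a ball of $X_{\tau\wedge(T-s)}$, where $\tau>0$ depends only on an upper bound for $\norm{\rho(s)}_F+\norm z_{X_T}$.

Next let $\rho$ and $\rho'$ solve \eqref{eq:mild} on $[0,S]$ with inputs $z$ and $z'$, and suppose that both have $X_S$-norm at most $R$. Subtract the two equations \eqref{eq:restart} and use $B(w,w)-B(w',w')=B(w+w',w-w')$. On time intervals of a length $\tau$ depending only on $R$, \eqref{eq:est} lets us absorb this term, which gives
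\[
\norm{w-w'}_{X_\tau}\lesssim\norm{\rho(s)-\rho'(s)}_F+\norm{z-z'}_{X_T}.
\]
Iterating at most $\lceil T/\tau\rceil$ times, we obtain
\begin{equation}\label{eq:apriori}
\norm{\rho-\rho'}_{X_S}\leq C_R\norm{z-z'}_{X_T}
\end{equation}
with $C_R$ independent of $S$.

In particular, local solutions are unique and can be glued to a maximal one. Either it exists on $[0,T]$, or it exists on some $[0,T^\dagger)$ with $T^\dagger\leq T$. In the second case $\norm{\rho(t)}_F\to\infty$ as $t\uparrow T^\dagger$, since otherwise \eqref{eq:restart} would extend it. Setting $\rho=\dagger$ on $[T^\dagger,T]$ defines $\cS(z)\in F^\sol_T$. Any other solution agrees with it while both are alive, and then by continuity dies at the same time.

Finally, let $\rho=\cS(z)$ be alive at time $S$. Put $R=\norm\rho_{X_S}+1$ and choose $r<\min\{1,1/C_R\}$. Let $\norm{z'-z}_{X_T}\leq r$ and $\rho'=\cS(z')$. The function $s\mapsto\norm{\rho'}_{X_s}$ is continuous, starts below $R$ and tends to infinity if $\rho'$ blows up. It cannot equal $R$ at a time $s\leq S$, because \eqref{eq:apriori} on $[0,s]$ would then give $R\leq R-1+C_Rr<R$. So $\rho'$ is alive at time $S$, and \eqref{eq:apriori} yields \eqref{eq:lip}. Continuity follows from \eqref{eq:conv}.
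\end{proof}

\subsection{Regularity of the Deterministic Solution}
\begin{lemma}\label{lem:rdet}
Let $\rho_0$ be continuous, positive and of unit mass. Then $\rdet=\cS(0)$, and $\rdet$ is bounded above and away from zero on $[0,T]\times\T^2$. If $\rho_0\in\cH^2$, then $\rdet\in C_T\cC^{1/4}$.
\end{lemma}
\begin{proof}
Write $\rho=\rdet\in C_TL^2$. Testing the equation against Fourier modes gives $\rho=P\rho_0-\chi\cI[\vdiv(\rho\nabla\Phi_\rho)]$, so $\rho=\cS(0)$ by \eqref{eq:emb}.

We apply \ref{A:heat} twice, each time with $\vartheta=7/8$. Since $\nabla\Phi_\rho\in C_T\cH^1\subset C_TL^8$, we have $\rho\nabla\Phi_\rho\in C_TL^{8/5}$ and hence $\rho\in C_TL^4$. Then $\nabla\Phi_\rho\in C_TW^{1,4}\subset C_TL^\infty$, so $\rho\nabla\Phi_\rho\in C_TL^4$ and hence $\rho-P\rho_0\in C_T\cC^{1/4}$. This gives the upper bound and, as $\cH^2\subset\cC^{1/4}$, the last claim.

Finally, $\rho$ is a weak solution of the linear equation $(\partial_t-\Delta+\chi\nabla\Phi_\rho\cdot\nabla)\rho=c\rho$, where $\nabla\Phi_\rho$ and $c=\chi(\rho-1)$ are bounded. The maximum principle gives $\rho(t)\geq e^{-t\norm c_\infty}\min\rho_0$.
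\end{proof}

\section{The Stochastic Heat Equation}\label{sec:she}
Put $\sigma=\sqrt{\rdet}$. In this section we only use that $\sigma$ is bounded. For $\delta\in[0,1/2]$, with $\xi^0=\xi$, define
\[
Y^\delta=\cI[\sigma\xi^\delta],\qquad Z^\delta=\vdiv Y^\delta,\qquad z^\eps=-\eps^{1/2}Z^{\delta(\eps)}.
\]
That is, for a test function $\phi$ and for each of the two components,
\begin{equation}\label{eq:Y}
\langle Y^\delta(t),\phi\rangle=\xi\bigl(\Psi_\delta(\sigma k)\bigr),\qquad k(r,\cdot)=\mathbf 1_{r<t}P_{t-r}\phi.
\end{equation}
This is a centred Gaussian variable with variance $\norm{\Psi_\delta(\sigma k)}^2_{L^2([0,T]\times\T^2)}$.

\subsection{Moment Bounds}
\begin{lemma}\label{lem:moments}
As $\delta\to0$, we have $Z^\delta\to Z^0$ in $L^2(\Prob;C_TF)$. For $\delta\in(0,1/2]$,
\begin{equation}\label{eq:log}
\E\norm{Z^\delta}^2_{X_T}\lesssim\log(\delta^{-1}).
\end{equation}
\end{lemma}
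\begin{proof}
\emph{The logarithm.} We have $\norm{p_r}_{L^1}=1$ and $\norm{p_r}^2_{L^2}\lesssim r^{-1}$. Using both the $L^2$-boundedness of $\Psi_\delta$ and \eqref{eq:moll},
\[
\E\abs{Y^\delta(t,x)}^2=2\int_0^t\norm{\Psi_\delta\bigl(\sigma(r)p_{t-r}(x-\cdot)\bigr)}^2_{L^2}\dd r\lesssim\int_0^T\min\{r^{-1},\delta^{-2}\}\dd r\lesssim\log(\delta^{-1}).
\]
(To justify the point evaluation, apply this to $P_\tau Y^\delta$ and let $\tau\downarrow0$.) By Gaussianity and Fubini's theorem,
\[
\E\norm{Z^\delta}^8_{L^8_TW^{-1,8}}\lesssim\int_0^T\!\!\int_{\T^2}\E\abs{Y^\delta(t,x)}^8\dd x\dd t\lesssim\log(\delta^{-1})^4.
\]

\emph{The uniform part.} It remains to show that $Y^\delta$ is bounded in $L^2(\Prob;C_T\cC^{-\kappa})$ and converges there to $Y^0$. This is a standard Kolmogorov estimate. For $s<t$, each component of $\Delta_j(Y^\delta(t)-Y^\delta(s))(x)$ equals $\xi(\Psi_\delta(\sigma k))$, where now
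\[
k(r,\cdot)=\mathbf 1_{r<t}\Delta_jp_{t-r}(x-\cdot)-\mathbf 1_{r<s}\Delta_jp_{s-r}(x-\cdot).
\]
For $\lambda>0$ we have
\[
\int_{-\infty}^t\abs{e^{-\lambda(t-r)}-\mathbf 1_{r<s}e^{-\lambda(s-r)}}^2\dd r=\lambda^{-1}(1-e^{-\lambda(t-s)}).
\]
By Parseval's identity the variance is therefore at most a constant times
\[
\norm k^2_{L^2}\leq\sum_{\omega\in\Z^2}\varrho_j(\omega)^2\min\{t-s,\abs{2\pi\omega}^{-2}\}\lesssim\min\{2^{2j}(t-s),1\}\leq\bigl(2^{2j}(t-s)\bigr)^{\kappa/4}.
\]
Fix $m>16/\kappa$. Then $B^{-\kappa/2}_{m,m}\hookrightarrow\cC^{-\kappa}$, and \ref{A:kolm} with $\beta=\kappa/16$ gives
\[
\E\norm{Y^\delta}^m_{C_T\cC^{-\kappa}}\lesssim\sum_j2^{-jm\kappa/2}\int_{[0,T]^2\times\T^2}\frac{\E\abs{\Delta_j(Y^\delta(t)-Y^\delta(s))(x)}^m}{\abs{t-s}^{1+m\kappa/16}}\dd s\dd t\dd x.
\]
The general term is $\lesssim2^{-jm\kappa/4}\abs{t-s}^{m\kappa/16-1}$, which is summable and integrable, uniformly in $\delta\geq0$. The same bound holds for $Y^\delta-Y^0$. In that case the variances $\norm{(\Psi_\delta-\mathrm{id})(\sigma k)}_{L^2}^2$ tend to zero for each $(j,s,t,x)$, so dominated convergence finishes the proof.
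\end{proof}

\subsection{Gaussian Large Deviations}
Let $H=L^2([0,T]\times\T^2;\R^2)$, let $\Ball$ be its closed unit ball, and set $Ah=\vdiv\cI[\sigma h]$.

\begin{lemma}\label{lem:A}
The operator $A$ is bounded from $H$ to $C_TL^2$. It is compact from $H$ to $C_T\cH^\gamma$ for every $\gamma<0$, and hence from $H$ to $X_T$.
\end{lemma}
\begin{proof}
The function $w=Ah$ solves $\partial_tw=\Delta w+\vdiv(\sigma h)$. The energy estimate for the heat equation bounds $\norm w_{C_TL^2}$, $\norm w_{L^2_T\cH^1}$ and thus $\norm{\partial_tw}_{L^2_T\cH^{-1}}$ by a multiple of $\norm h_H$. So $A\Ball$ is bounded in $C_TL^2\cap C^{1/2}_T\cH^{-1}$. Conclude by interpolation, the Arzel\`a--Ascoli theorem and \eqref{eq:emb}.
\end{proof}

\begin{proposition}\label{prop:gauss}
Let $X$ be $X_T$, or $C_T\cH^\gamma$ for some $\gamma\leq0$. Suppose that $z^\eps$ takes values in $X$ and that $z^\eps\to0$ in probability in $X$.
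\begin{enumerate}
\item For every $r>0$, $\limsup_{\eps\to0}\eps\log\Prob(\norm{z^\eps}_X>r)<0$.
\item If $A\colon H\to X$ is compact, then $(z^\eps)_{\eps>0}$ satisfies a large deviation principle in $X$ with speed $\eps$ and good rate function $J(z)=\inf\{\frac12\norm h_H^2:z=-Ah\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $A_\delta=A\Psi_\delta$. By \eqref{eq:Y}, $\ell(Z^\delta)=\xi(A_\delta^*\ell)$ for all functionals of the form $\ell(f)=\langle f(t),\phi\rangle$, and these separate the points of $X$. So $z^\eps$ is a centred Gaussian variable in $X$ whose Cameron--Martin unit ball is $\eps^{1/2}A_\delta\Ball$.

Let $U_\eta$ be the closed ball in $X$ of radius $\eta>0$ about the origin. For small $\eps$ we have $\Prob(z^\eps\in U_\eta)\geq1/2$. Then \ref{A:borell} gives, for all $R>0$ and $h\in H$,
\begin{equation}\label{eq:two}
\Prob(z^\eps\notin U_\eta+RA_\delta\Ball)\leq e^{-R^2/(2\eps)},\qquad\Prob(z^\eps\in U_\eta-A_\delta h)\geq\tfrac12e^{-\norm h_H^2/(2\eps)}.
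\end{equation}
The first claim follows by taking $\eta=r/2$ and $R=r/(2\sup_\delta\norm{A_\delta})$.

Now let $A$ be compact. Then the sublevel sets $\{J\leq R^2/2\}=RA\Ball$ are compact. Moreover $\norm{A_\delta-A}=\norm{(\Psi_\delta-\mathrm{id})A^*}\to0$, because $A^*$ is compact and $\Psi_\delta\to\mathrm{id}$ strongly.

Let $D\subset X$ be closed and $R^2/2<\inf_DJ$. The compact set $RA\Ball$ misses $D$, so its distance from $D$ exceeds $2\eta$ for some $\eta>0$. Hence $U_\eta+RA_\delta\Ball$ misses $D$ for small $\eps$, and \eqref{eq:two} gives the upper bound.

Let $O\subset X$ be open and $-Ah\in O$. Then $U_\eta-A_\delta h\subset O$ for small $\eta$ and $\eps$, and \eqref{eq:two} gives the lower bound.
\end{proof}

\section{Rough Theory}\label{sec:rough}

\subsection{Well-Posedness}
The mild forms of \eqref{eq:spde} and of the skeleton equation are \eqref{eq:mild} with $z=z^\eps$ and $z=-Ah$, respectively. By Proposition~\ref{prop:S} and Lemmas~\ref{lem:rdet}, \ref{lem:moments} and~\ref{lem:A},
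\[
\rho^\eps=\cS(z^\eps),\qquad\rho^h=\cS(-Ah),\qquad\rdet=\cS(0).
\]
These are the usual mild solutions, and hence the objects studied in \cite{MM24}; see Remark~\ref{rem:same}.

Under the scaling of any of Theorems~\ref{thm:LLN}--\ref{thm:blowup}, the bound \eqref{eq:log} gives
\begin{equation}\label{eq:small}
\E\norm{z^\eps}^2_{X_T}\lesssim\eps\log(\delta^{-1})\to0.
\end{equation}
Let $r$ and $C$ be the constants of Proposition~\ref{prop:S} for $z=0$ and $S=T$. On the event $\Omega_\eps=\{\norm{z^\eps}_{X_T}\leq r\}$, the path $\rho^\eps$ is alive at time $T$ and
\begin{equation}\label{eq:close}
\norm{\rho^\eps-\rdet}_{X_T}\leq C\norm{z^\eps}_{X_T}.
\end{equation}

\subsection{Law of Large Numbers}
\begin{proof}[Proof of Theorem~\ref{thm:LLN}]
By \eqref{eq:small}, $z^\eps\to0$ in probability in $X_T$, and $\cS$ is continuous.
\end{proof}

\subsection{Central Limit Theorem}
\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
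For $f\in C_TF$ put
\[
Lf=-\chi\,\cI\bigl[\vdiv(f\nabla\Phi_{\rdet}+\rdet\nabla\Phi_f)\bigr].
\]
By Lemma~\ref{lem:rdet}, $\rdet\in C_T\cC^{1/4}$ and $\nabla\Phi_{\rdet}\in C_T\cC^{5/4}$. Since $\kappa<1/4$, both products are continuous in $f$ with values in $F$ by \ref{A:prod}. Hence, by \ref{A:heat},
\[
\norm{Lf(t)}_F\lesssim\int_0^t(t-s)^{-1/2}\norm{f(s)}_F\dd s.
\]
So $L$ is a contraction for the equivalent norm $\sup_te^{-\lambda t}\norm{f(t)}_F$ if $\lambda$ is large, and $\mathrm{id}-L$ has a bounded inverse on $C_TF$. In particular, \eqref{eq:OU} has the unique mild solution $v=-(\mathrm{id}-L)^{-1}Z^0$.

For $f\in X_T$ we have $Lf=2B(\rdet,f)$. Indeed, this holds for $P_\tau f$, and $P_\tau f\to f$ in $X_T$ as $\tau\downarrow0$. On $\Omega_\eps$, subtracting the equations for $\rho^\eps$ and $\rdet$ therefore shows that $v^\eps=\eps^{-1/2}(\rho^\eps-\rdet)$ satisfies
\[
(\mathrm{id}-L)v^\eps=-Z^\delta+\eps^{1/2}B(v^\eps,v^\eps).
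\]
By \eqref{eq:close}, $\norm{v^\eps}_{X_T}\leq C\norm{Z^\delta}_{X_T}$ on this event. Using \eqref{eq:est} and Lemma~\ref{lem:moments},
\[
\E\bigl[\mathbf 1_{\Omega_\eps}\norm{v^\eps-v}_{C_TF}\bigr]\lesssim\E\norm{Z^\delta-Z^0}_{C_TF}+\eps^{1/2}\log(\delta^{-1})\to0.
\]
Since $\Prob(\Omega_\eps)\to1$, the claim follows from \eqref{eq:conv}.
\end{proof}

\subsection{Large Deviation Principle}
\begin{proof}[Proof of Theorem~\ref{thm:LDP}]
By \eqref{eq:small}, Lemma~\ref{lem:A} and Proposition~\ref{prop:gauss}, the family $(z^\eps)$ satisfies a large deviation principle in $X_T$ with good rate function $J$. Apply \ref{A:contr} to the continuous map $\cS$. The resulting rate function is
\[
\inf\{J(z):\cS(z)=\rho\}=\inf\{\tfrac12\norm h_H^2:\cS(-Ah)=\rho\}=\mathscr I(\rho).\qedhere
\]
\end{proof}

\subsection{Controlling Blow-Ups}
\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
There is no blow-up on $\Omega_\eps$, and $\limsup_{\eps\to0}\eps\log\Prob(\Omega_\eps^c)<0$ by the first claim of Proposition~\ref{prop:gauss}.
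\end{proof}

\begin{remark}
The hypothesis $\rho_0\in\cH^2$ was used only in the central limit theorem. Theorems~\ref{thm:LLN}, \ref{thm:LDP} and~\ref{thm:blowup} hold for every continuous, positive $\rho_0$ of unit mass.
\end{remark}

\section{Regular Theory}\label{sec:regular}
Nothing in this section is needed for the arguments above. Let $\rho_0$ be as in Theorem~\ref{thm:regular} and let $\gamma\in(-1/2,0]$. We record two estimates.

First, the product maps $\cH^{1+\gamma}\times\cH^{1+\gamma}$ to $\cH^{1/2+\gamma}$ by \ref{A:prod}. So \eqref{eq:stress} gives
\begin{equation}\label{eq:Nreg}
\norm{N(f,g)}_{\cH^{\gamma-3/2}}\lesssim\norm f_{\cH^\gamma}\norm g_{\cH^\gamma}.
\end{equation}
The product $f\nabla\Phi_f$ is also continuous in $f\in\cH^\gamma$, again by \ref{A:prod}. Thus $N(f,f)=\vdiv(f\nabla\Phi_f)$ on $\cH^\gamma$.

Second, $\sigma\in L^2_T\cH^1$, because $\rdet\in L^2_T\cH^1$ is bounded away from zero. For $e_\omega(x)=e^{2\pi i\omega\cdot x}$ we have $\norm{\sigma e_\omega}_{\cH^{1+\gamma}}\lesssim(1+\abs\omega)^{1+\gamma}\norm\sigma_{\cH^1}$. So \ref{A:max} shows that $Z^\delta\in C_T\cH^\gamma$ almost surely and
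\begin{equation}\label{eq:Zreg}
\E\norm{Z^\delta}^2_{C_T\cH^\gamma}\lesssim\sum_{\omega\in\Z^2}\varphi(\delta\omega)^2\int_0^T\norm{\sigma(t)e_\omega}^2_{\cH^{1+\gamma}}\dd t\lesssim\delta^{-2\gamma-4}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Replace $F$ by $\cH^\gamma$ and $X_S$ by $C_S\cH^\gamma$. By \eqref{eq:Nreg} and \ref{A:heat}, the bounds \eqref{eq:est} hold with $\theta=1/4$. The proof of Proposition~\ref{prop:S} used nothing else, so it applies unchanged. By \eqref{eq:Zreg}, $z^\eps\to0$ in probability in $C_T\cH^\gamma$. The law of large numbers follows as before. So does the large deviation principle if $\gamma<0$, since $A$ is then compact.

Let $\gamma=0$ and decrease $r$ in \eqref{eq:close} so that $Cr<\lambda$. On $\Omega_\eps$ there is no blow-up and, as $\rdet\geq0$,
\[
\norm{\min\{\rho^\eps,0\}}_{C_TL^2}\leq\norm{\rho^\eps-\rdet}_{C_TL^2}<\lambda.
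\]
Now apply the first claim of Proposition~\ref{prop:gauss}.
\end{proof}

\begin{remark}[The solutions are the usual ones]\label{rem:same}
Return to $F=\cC^{\alpha+1}$. Consider a path in $F^\sol_T$ which, while alive, is continuous in $L^2$ and solves the mild equation with the pointwise product $\rho\nabla\Phi_\rho$. By \eqref{eq:emb} and Lemma~\ref{lem:stress} it is a solution in our sense, so it equals $\cS(z)$.

Conversely, let $z\in C_TL^2$. This covers $z=-Ah$ by Lemma~\ref{lem:A}, and $z=z^\eps$ by \eqref{eq:Zreg} with $\gamma=0$. Let $\rho=\cS(z)$ be alive at time $S$. Since $P\rho_0+z\in C_TL^2$, three applications of \ref{A:heat}, with $\vartheta=1/2$, $7/8$ and $7/8$, give
\begin{alignat*}{2}
N(\rho,\rho)&\in L^4_SW^{-2,4}&&\quad\text{by \eqref{eq:N} with $p=8$, hence }\rho\in C_SW^{-1,4};\\
N(\rho,\rho)&\in C_S\cH^{-2}&&\quad\text{by \eqref{eq:N} with $p=4$, hence }\rho\in C_S\cH^{-1/4};\\
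N(\rho,\rho)&\in C_S\cH^{-7/4}&&\quad\text{by \eqref{eq:Nreg} with $\gamma=-1/4$, hence }\rho\in C_SL^2.
\end{alignat*}
So $\rho^\eps$ and $\rho^h$ are the classical mild solutions, and they blow up in $L^2$ and in $\cC^{\alpha+1}$ at the same time. For $\delta>0$, the paracontrolled solution of \cite[Subsec.~4.1]{MM24} is this classical solution.
\end{remark}

\appendix
\section{Analytic and Probabilistic Toolbox}\label{app}
The following facts are standard. For \ref{A:emb}--\ref{A:prod} see \cite[Ch.~2]{BCD11} and, on the torus, \cite[Ch.~3]{ST87}.

\begin{enumerate}
\renewcommand{\theenumi}{(A\arabic{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\item\label{A:emb}
\emph{Embeddings.} For $1<p\leq q<\infty$, $W^{s,p}\hookrightarrow W^{s-2/p+2/q,q}$. Both $W^{s,p}$ and $B^s_{p,p}$ embed in $\cC^{s-2/p}$. The map $f\mapsto\nabla\Phi_f$ is bounded from $W^{s,p}$ to $W^{s+1,p}$ and from $\cC^s$ to $\cC^{s+1}$.

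\item\label{A:heat}
\emph{Heat flow.} Let $E=W^{s,p}$ and $E'=W^{s',q}$ with $p,q\in(1,\infty]$, where for this statement $W^{s,\infty}$ stands for $\cC^s$. If
\[
\vartheta=\tfrac12(s'-s)+\max\{\tfrac1p-\tfrac1q,0\}>0,
\]
then $\norm{P_t}_{E\to E'}\lesssim t^{-\vartheta}$ for $t\in(0,T]$. Let moreover $1\leq a\leq b\leq\infty$ and $\nu=1-\vartheta-1/a+1/b>0$. Then Young's inequality in time gives $\norm{\cI[f]}_{L^b_SE'}\lesssim S^\nu\norm f_{L^a_SE}$. If $b=\infty$, then $\cI[f]\in C_SE'$, by density of smooth functions.

\item\label{A:prod}
\emph{Products.} Multiplication is continuous from $\cC^r\times\cC^s$ to $\cC^s$ if $s<0<r+s$. It is continuous from $\cH^r\times\cH^s$ to $\cH^t$ if $r+s>0$, $t\leq\min\{r,s\}$ and $t<r+s-1$.

\item\label{A:kolm}
\emph{Kolmogorov's criterion in Garsia--Rodemich--Rumsey form} \cite[App.~A]{FV10}. Let $1/m<\beta<1$. Let $Y$ be a stochastically continuous process in a separable Banach space $E$ with $Y(0)=0$. If the right-hand side below is finite, then $Y$ has a continuous modification and
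\[
\E\norm Y^m_{C_TE}\lesssim\int_{[0,T]^2}\frac{\E\norm{Y(t)-Y(s)}_E^m}{\abs{t-s}^{1+\beta m}}\dd s\dd t.
\]

\item\label{A:borell}
\emph{Borell's inequality and the Cameron--Martin bound} \cite{Bor75}, \cite[Sec.~4]{Led96}. Let $G$ be a centred Gaussian variable in a separable Banach space, with Cameron--Martin unit ball $K$. Let $U$ be closed and symmetric with $\Prob(G\in U)\geq1/2$. Then, for all $t\geq0$ and $k\in tK$,
\[
\Prob(G\notin U+tK)\leq e^{-t^2/2},\qquad\Prob(G\in U+k)\geq\tfrac12e^{-t^2/2}.
\]

\item\label{A:max}
\emph{Maximal inequality} \cite[Ch.~6]{DPZ14}. Let $W$ be a cylindrical Wiener process on $L^2$, and let $G$ be a deterministic, square-integrable function of time with values in the Hilbert--Schmidt operators from $L^2$ to $\cH^s$. Since $P$ is a contraction semigroup on $\cH^s$, the process $\int_0^tP_{t-r}G(r)\dd W(r)$ has a continuous modification in $\cH^s$. The second moment of its $C_T\cH^s$-norm is at most a constant times $\int_0^T\norm{G(r)}^2_{\mathrm{HS}}\dd r$.

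\item\label{A:contr}
\emph{Contraction principle} \cite[Thm.~4.2.1]{DZ10}. Suppose that $(z^\eps)$ satisfies a large deviation principle with good rate function $J$, and that $\cS$ is a continuous map between metric spaces. Then $(\cS(z^\eps))$ satisfies a large deviation principle with the same speed and good rate function $\rho\mapsto\inf\{J(z):\cS(z)=\rho\}$.
\end{enumerate}

\begin{thebibliography}{CCHS22}
\bibitem[BCD11]{BCD11} H.~Bahouri, J.-Y.~Chemin and R.~Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.
\bibitem[Bal20]{Bal20} P.~Baldi. Tightness and exponential tightness of Gaussian probabilities. \emph{ESAIM Probab. Stat.}, 24:113--126, 2020.
\bibitem[Bor75]{Bor75} C.~Borell. The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.}, 30:207--216, 1975.
\bibitem[CD19]{CD19} S.~Cerrai and A.~Debussche. Large deviations for the two-dimensional stochastic Navier--Stokes equation with vanishing noise correlation. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 55, 2019. arXiv:1603.02527.
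\bibitem[CCHS22]{CCHS22} A.~Chandra, I.~Chevyrev, M.~Hairer and H.~Shen. Langevin dynamic for the 2D Yang--Mills measure. \emph{Publ. Math. IH\'ES}, 136:1--147, 2022.
\bibitem[DPZ14]{DPZ14} G.~Da~Prato and J.~Zabczyk. \emph{Stochastic Equations in Infinite Dimensions}. 2nd ed., Cambridge University Press, 2014.
\bibitem[Dea96]{Dea96} D.~S.~Dean. Langevin equation for the density of a system of interacting Langevin processes. \emph{J. Phys. A}, 29:L613--L617, 1996.
\bibitem[DZ10]{DZ10} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, 2010.
\bibitem[FJR72]{FJR72} E.~B.~Fabes, B.~F.~Jones and N.~M.~Rivi\`ere. The initial value problem for the Navier--Stokes equations with data in $L^p$. \emph{Arch. Ration. Mech. Anal.}, 45:222--240, 1972.
\bibitem[FV10]{FV10} P.~K.~Friz and N.~B.~Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.
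\bibitem[GIP15]{GIP15} M.~Gubinelli, P.~Imkeller and N.~Perkowski. Paracontrolled distributions and singular PDEs. \emph{Forum Math. Pi}, 3:e6, 2015.
\bibitem[HW15]{HW15} M.~Hairer and H.~Weber. Large deviations for white-noise driven, nonlinear stochastic PDEs in two and three dimensions. \emph{Ann. Fac. Sci. Toulouse Math.}, 24:55--92, 2015.
\bibitem[IO16]{IO16} T.~Iwabuchi and T.~Ogawa. Ill-posedness issue for the drift diffusion system in the homogeneous Besov spaces. \emph{Osaka J. Math.}, 53:919--939, 2016.
\bibitem[Ji26]{Ji26} X.~Ji. Large deviations for the two-dimensional Dean--Kawasaki equation with Coulomb interactions. arXiv:2609.23730, 2026.
\bibitem[JSW26]{JSW26} X.~Ji, Y.~Sun and Z.~Wu. Dean--Kawasaki equation with Biot--Savart and Keller--Segel interactions: existence and large deviations. arXiv:2605.13479, 2026.
\bibitem[Kaw94]{Kaw94} K.~Kawasaki. Stochastic model of slow dynamics in supercooled liquids and dense colloidal suspensions. \emph{Physica A}, 208:35--64, 1994.
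\bibitem[KLvR20]{KLvR20} V.~Konarovskyi, T.~Lehmann and M.~von~Renesse. On Dean--Kawasaki dynamics with smooth drift potential. \emph{J. Stat. Phys.}, 178:666--681, 2020.
\bibitem[Led96]{Led96} M.~Ledoux. Isoperimetry and Gaussian analysis. In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1994)}, Lecture Notes in Math. 1648, Springer, 1996.
\bibitem[MM24]{MM24} A.~Martini and A.~Mayorcas. An additive-noise approximation to Keller--Segel--Dean--Kawasaki dynamics: small-noise results. arXiv:2410.17022.
\bibitem[MM25]{MM25} A.~Martini and A.~Mayorcas. An additive-noise approximation to Keller--Segel--Dean--Kawasaki dynamics: local well-posedness of paracontrolled solutions. arXiv:2207.10711.
\bibitem[ST87]{ST87} H.-J.~Schmeisser and H.~Triebel. \emph{Topics in Fourier Analysis and Function Spaces}. Wiley, 1987.
\bibitem[Zha15]{Zha15} J.~Zhao. Well-posedness and Gevrey analyticity of the generalized Keller--Segel system in critical Besov spaces. arXiv:1508.00117, 2015.
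\end{thebibliography}

\end{document}
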